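\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\core}{\operatorname{core}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\chr}{\operatorname{char}}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fz}{\mathfrak z}
\newcommand{\one}{\mathbf 1}
\newcommand{\pw}[1]{^{\langle #1\rangle}}

\begin{document}

\title{Colon formulas for the core in all characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}
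\maketitle

\begin{abstract}
We express the core of an ideal as a colon ideal built from one minimal reduction. The ring is only required to be Cohen--Macaulay, and the characteristic is arbitrary. For ideals of positive height in characteristic zero this proves the formula $\core(I)=J^{r+1}:I^r$ conjectured by Corso, Polini and Ulrich, under a weaker residual condition than they proposed.

\medskip
\noindent\emph{Mathematics Subject Classification.} Primary 13B22; Secondary 13A30, 13A35, 13C40, 13D45.
\end{abstract}

\section{Introduction}

Our aim is to determine the core for all ideals covered by a conjecture of Corso, Polini and Ulrich, whatever the characteristic. Let $(R,\m,k)$ be a Noetherian local ring with $k$ infinite. An ideal $J\subset I$ is a \emph{reduction} of $I$ if $I^{n+1}=JI^n$ for some $n\ge0$, and the smallest such $n$ is denoted $r_J(I)$. The \emph{core} of $I$, introduced by Rees and Sally \cite{RS}, is the intersection of the reductions of $I$. It suffices to intersect the minimal ones. These are the reductions generated by $\ell=\ell(I)$ elements, where $\ell(I)$ is the analytic spread. We write $r(I)$ for the least value of $r_J(I)$ on minimal reductions, and $g=\hgt I$.

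According to \cite[5.1]{CPU2}, if $R$ is Cohen--Macaulay and $I$ satisfies $G_\ell$ and is weakly $(\ell-1)$-residually $S_2$, then $\core(I)$ should equal $J^{r+1}:I^r$, where $J$ is any minimal reduction and $r=r_J(I)$. Polini and Ulrich \cite[4.5]{PU} proved this when $R$ is Gorenstein, $g>0$, $\operatorname{depth}R/I^j\ge\dim R/I-j+1$ for $1\le j\le\ell-g$, and $\chr k$ is zero or exceeds $r-\ell+g$. They also showed that the equality can fail in small characteristic and in height zero, and that two further equalities predicted in \cite[5.1]{CPU2} are false \cite[4.9, 4.11, 4.13]{PU}. We prove the following (Theorem~\ref{main}).

\medskip
\emph{Let $R$ be a local Cohen--Macaulay ring with infinite residue field $k$. Let $I$ be an ideal of analytic spread $\ell\ge1$ that satisfies $G_\ell$ and is weakly $(\ell-2)$-residually $S_2$. Let $J=(a_1,\dots,a_\ell)$ be a minimal reduction and $r=r_J(I)$.}

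\emph{If $\chr k=0$ or $\chr k>r(I)$, then
\[
\core(I)=I\cap(J^{n+1}:I^n)\qquad\text{for all } n\ge r,
\]
and the intersection with $I$ is superfluous when $g>0$.}

\emph{If $\chr k=p>0$, let $q\ge\ell\,\mu(I^r)$ be a power of $p$ and let $K$ be the ideal generated by the $(q-1)$-st powers of all elements of $I$. Then}
\[
\core(I)=I\cap\big((a_1^q,\dots,a_\ell^q)K^{\ell-1}:K^\ell\big).
\]

\medskip
Mixed characteristic is allowed. If $R$ itself has characteristic $p$, then $K=(I\,I^{[p]}\cdots I^{[q/p]})^{p-1}$. For equimultiple ideals the second formula becomes $\core(I)=J^{[q]}:K^\ell$. If moreover $R$ is regular, the core is the largest ideal $C\subset J$ with $I^{g(p-1)}C\subset C^{[p]}$.

Let us comment on the hypotheses. The residual condition is empty if $\ell\le g+1$. So the theorem applies to every equimultiple ideal of positive height in a Cohen--Macaulay ring, and to every generic complete intersection with $\ell=g+1$, regardless of the depth of $R/I$. Given $G_\ell$, the residual condition also holds if $I$ has sliding depth, or if $R$ is Gorenstein and $\operatorname{Ext}^{g+j}_R(R/I^j,R)=0$ for $1\le j\le\ell-g-1$ (see \cite[3.3]{HVV}, \cite[4.1, 4.3]{CEU}, \cite[Section 2]{CPU}). In particular it follows from the assumptions of \cite[4.5]{PU}, even with the last depth inequality omitted. The formulas do not extend to arbitrary ideals: $G_\ell$ cannot be dropped, and $\ell-2$ cannot be replaced by $\ell-3$. The bound $\chr k>r(I)$ in the first formula is sharp as well. We do not claim that the bound on $q$ is optimal.

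The proof takes place in the top local cohomology of the Rees algebra of $I$, where each minimal reduction $(x_1,\dots,x_\ell)$ defines a class $[1/x_1,\dots,x_\ell]$. Along a linear family of reductions this class is a rational function of the parameters. Its Taylor coefficients at one reduction therefore generate the same module as its values, and they can be read off from a geometric series. This gives Theorem~\ref{span}, which holds for all ideals. The hypotheses on $I$ enter in Theorem~\ref{closed}, where we show that a minimal reduction can be recovered from its class. The key point there is that the residual condition also controls residual intersections defined by elements lying arbitrarily deep inside $I$. The two theorems are combined in Section~4, which ends with examples.

The equality $\core(I)=J^{r+1}:I^r$ for equimultiple ideals in Cohen--Macaulay rings of residue characteristic zero is due to Huneke and Trung \cite[3.7]{HT}. It followed work of Hyry and Smith \cite{HyS}, who tied the core to canonical modules and local cohomology of Rees algebras. A version for zero-dimensional ideals involving $(a_1^{n+1},\dots,a_\ell^{n+1})$ appears in \cite[Section 2]{PUV}. Families of reductions were used to study cores in \cite{RS,CPU,HT}. In small characteristic, Polini and Ulrich settled the case $\ell=g=1$ and in general placed the core between $J^{n+1}:I^n$ and $J^{n+1}:\sum_{y\in I}(J,y)^n$ \cite[3.4, 4.8]{PU}. Fouli, Polini and Ulrich \cite[3.3]{FPU} showed that the lower bound is attained under a condition on the special fiber ring; we extend this to our setting. Fouli \cite{F} found that both inclusions can be strict and conjectured a formula involving $\ell$ general reductions. Example~\ref{fouli} disproves that conjecture.

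\section*{Preliminaries}

Throughout, $(R,\m,k)$ is a Noetherian local ring with $k$ infinite, $I$ is a proper ideal with $\ell=\ell(I)\ge1$, $B=R[It]$ is its Rees algebra, and $\mu(-)$ denotes the minimal number of generators. As $k$ is infinite, a finitely generated $R$-module is not a finite union of proper submodules. We also need the following observation.

\begin{itemize}
\item[(P)] Let $P$ be a polynomial in $e$ variables with coefficients in an $R$-module, and let $O\subset k^e$ be dense and open. The values $P(\lambda)$, for $\lambda\in R^e$ with residue class in $O$, generate the same submodule as the coefficients of $P$.
\end{itemize}
Indeed, let $E$ be generated by the coefficients and $E'$ by the values. Over the vector space $E/(E'+\m E)$ the polynomial vanishes on $O$ and hence is zero. So $E=E'$ by Nakayama's Lemma.

Let $I\pw n$ be the ideal generated by $\{y^n\mid y\in I\}$. If $I=(f_1,\dots,f_e)$, then by (P) it is generated by the elements $\binom n\alpha f^\alpha$ with $|\alpha|=n$ (compare \cite[Section 2]{F}). Hence $I\pw n=I^n$ if $n!$ is a unit. Call $n$ \emph{admissible} if $\binom nj$ is a unit for all $0\le j\le n$. In that case
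\[
(x,y)^n\subset I\pw n\qquad\text{for all }x,y\in I.
\]
Every $n$ is admissible if $\chr k=0$, and $q-1$ is admissible if $q$ is a power of $\chr k=p>0$. If $R$ has characteristic $p$, then Lucas' theorem for multinomial coefficients gives $I\pw{q-1}=(I\,I^{[p]}\cdots I^{[q/p]})^{p-1}$. This is one of the generalized Frobenius powers of \cite{HTW}.

One says that $I$ satisfies $G_s$ if $\mu(I_\p)\le\hgt\p$ for all primes $\p\supset I$ of height less than $s$. For $i\ge g$, a \emph{geometric $i$-residual intersection} of $I$ is an ideal $\fb:I$, where $\fb\subsetneq I$ is generated by $i$ elements, $\hgt(\fb:I)\ge i$ and $\hgt(I+(\fb:I))\ge i+1$. The ideal $I$ is \emph{weakly $s$-residually $S_2$} if $R/(\fb:I)$ satisfies $S_2$ for all of these with $i\le s$. Suppose that $R$ is Cohen--Macaulay and that $I$ satisfies $G_\ell$ and is weakly $(\ell-2)$-residually $S_2$. We use two facts from \cite[2.1(e),(c)]{CPU}, both based on \cite{CEU}.

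\begin{itemize}
\item[(R1)] If $\p$ is a prime with $\mu(I_\p)\le\ell$, then $I_\p$ has no proper reduction generated by at most $\ell$ elements.
\item[(R2)] If $\fb:I$ is a geometric $i$-residual intersection with $i\le\ell-1$, then the associated primes of $R/\fb$ have height at most $i$.
\end{itemize}

Finally, let $S$ be a Noetherian ring and $\mathfrak r$ an ideal with the same radical as $(x_1,\dots,x_\ell)$. The \v Cech complex presents the elements of $H^\ell_{\mathfrak r}(S)$ as generalized fractions $[f/x_1^{m_1},\dots,x_\ell^{m_\ell}]$. If $z_j=\sum_ih_{ji}x_i$ for $1\le j\le\ell$, and $(z_1,\dots,z_\ell)$ has the same radical again, then
\[
[f/x_1,\dots,x_\ell]=[\det(h_{ji})f/z_1,\dots,z_\ell].
\]
This is the usual \emph{transformation law} (see, for instance, \cite[\S7]{L}). It comes from the morphism of Koszul complexes induced by the matrix $(h_{ji})$.

\section{The top local cohomology module}

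This section requires no further assumptions on $R$ or $I$. Consider the $R$-module
\[
H=[H^\ell_{B_+}(B)]_{-\ell}.
\]
Let $x=x_1,\dots,x_\ell$ generate a minimal reduction of $I$, and put $\one=(1,\dots,1)$. For $\nu\in\mathbb N^\ell$ and $f\in I^{|\nu|}$ we abbreviate
\[
[f/x^{\nu+\one}]=\big[ft^{|\nu|}\big/(x_1t)^{\nu_1+1},\dots,(x_\ell t)^{\nu_\ell+1}\big]\in H .
\]
If $f$ is replaced by an ideal, the symbol stands for the corresponding submodule. Every element of $H$ is such a fraction, and $|\nu|$ can be taken arbitrarily large. For $f\in I^{|\nu|-|\alpha|}$ with $|\alpha|\le|\nu|$ one has
\begin{equation}\label{cancel}
[x^\alpha f/x^{\nu+\one}]=
\begin{cases}
[f/x^{\nu-\alpha+\one}]&\text{if $\alpha_i\le\nu_i$ for all $i$},\\
0&\text{otherwise.}
\end{cases}
\end{equation}
It follows that $H$ is generated by the fractions with $|\nu|\le r_{(x)}(I)$, and so it is finitely generated. For $c\in I$, multiplication by $ct\in B_1$ maps $H$ to $[H^\ell_{B_+}(B)]_{1-\ell}$, and
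\begin{equation}\label{vanish}
ct\cdot[f/x^{\nu+\one}]=0\qquad\text{whenever}\qquad cf\in\sum_i x_i^{\nu_i+1}I^{|\nu|-\nu_i}.
\end{equation}

Write $\eta(x)=[1/x^{\one}]$. By the transformation law, the ideal $(x)$ determines $\eta(x)$ up to a unit. We wish to compute
\[
V=\sum_xR\,\eta(x)\ \subset\ H,
\]
where $x$ runs through the generating sequences of length $\ell$ of all minimal reductions.

\begin{lemma}\label{rational}
Let $a=a_1,\dots,a_\ell$ generate a minimal reduction $J$ of $I$, let $r=r_J(I)$, and let $y_1,\dots,y_\ell\in I$. There are polynomials $\gamma\in R[s]$ and $P\in H[s]$ in variables $s=s_1,\dots,s_\ell$ such that $\gamma(0)=1$, the degree of $P$ in each variable is less than $\ell\,\mu(I^r)$, and the following hold.
\begin{itemize}
\item[(a)] If $\lambda\in R^\ell$ and $\gamma(\lambda)$ is a unit, then the sequence $a-\lambda y=a_1-\lambda_1y_1,\dots,a_\ell-\lambda_\ell y_\ell$ generates a minimal reduction of $I$, and $\eta(a-\lambda y)=\gamma(\lambda)^{-\ell}P(\lambda)$.
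\item[(b)] In $H[[s]]$ one has $\sum_\nu[y^\nu/a^{\nu+\one}]\,s^\nu=\gamma^{-\ell}P$.
\end{itemize}
\end{lemma}

\begin{proof}
Set $x_i=a_i-s_iy_i\in R[s]$, and let $b_1,\dots,b_D$ generate $I^r$, with $D=\mu(I^r)$. Since $y_ib_u\in JI^r$, we can write
\[
x_ib_u=\sum_{j,v}\Phi_{(i,u),(j,v)}\,a_jb_v .
\]
Here $\Phi$ is a square matrix of size $\ell D$, and its row $(i,u)$ is the corresponding row of the identity matrix plus $s_i$ times a row with entries in $R$. Put $\gamma=\det\Phi$, so that $\gamma(0)=1$. A minor obtained by deleting the row $(i,u)$ and some column has degree at most $D-1$ in $s_i$ and at most $D$ in the other variables. We multiply by the adjugate of $\Phi$ and express $a_j^r$ through the $b_v$. This gives
\begin{equation}\label{adj}
\gamma\,a_j^{r+1}=\sum_ih_{ji}x_i,\qquad h_{ji}\in I^rR[s],
\end{equation}
where $h_{ji}$ obeys the same degree bounds. Thus $\det(h_{ji})\in I^{r\ell}R[s]$ has degree at most $\ell D-1$ in each variable. Define $P=[\det(h_{ji})/a^{(r+1)\one}]$, with the fraction formed coefficientwise.

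Let $Q$ be either $R[s]/(s-\lambda)=R$, with $\gamma(\lambda)$ a unit, or $R[s]/(s_1^N,\dots,s_\ell^N)$. In both cases $Q$ is free over $R$ and $\gamma$ is a unit in $Q$. By \eqref{adj}, the ideals of $B\otimes_RQ$ generated by the $x_it$ and by $B_+$ have the same radical. The transformation law yields
\[
[1/x_1t,\dots,x_\ell t]=\gamma^{-\ell}P\qquad\text{in } [H^\ell_{B_+}(B\otimes_RQ)]_{-\ell}=H\otimes_RQ.
\]
The first choice of $Q$ gives (a). For the second choice we also have
$a_i^N=x_i\sum_{j<N}a_i^{N-1-j}y_i^js_i^j$ in $Q$. Another application of the transformation law, together with \eqref{cancel}, shows that the same class equals $\sum_\nu[y^\nu/a^{\nu+\one}]s^\nu$. Since $N$ is arbitrary, (b) follows.
\end{proof}

\begin{theorem}\label{span}
Let $J=(a_1,\dots,a_\ell)$ be any minimal reduction of $I$ and $r=r_J(I)$. Then
\[
V=\sum_{\nu\in\mathbb N^\ell}\big[I\pw{\nu_1}\cdots I\pw{\nu_\ell}\big/a^{\nu+\one}\big].
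\]
If $n\ge\ell\,\mu(I^r)-1$ is admissible, then $V=\big[(I\pw n)^\ell/a^{(n+1)\one}\big]$.
\end{theorem}

\begin{proof}
Given $y=y_1,\dots,y_\ell$ in $I$, let $E(a,y)$ be the module generated by all $[y^\nu/a^{\nu+\one}]$. By Lemma~\ref{rational}(b) it is generated by the coefficients of $P$. Now (P) and Lemma~\ref{rational}(a) show that $E(a,y)$ is generated by the classes $\eta(a-\lambda y)$, where the residue class of $\lambda$ ranges over any sufficiently small dense open subset of $k^\ell$. In particular $E(a,y)\subset V$.

Conversely, let $x$ generate a minimal reduction and put $y_i=a_i-x_i$. Then $x-\lambda y=a-(\lambda+\one)y$. Applying the preceding description to both $x$ and $a$, we obtain $E(x,y)=E(a,y)$. Since $\eta(x)\in E(x,y)$, this proves $V=\sum_yE(a,y)$, which is the first assertion.

In the product $P=\gamma^\ell\sum_\nu[y^\nu/a^{\nu+\one}]s^\nu$, the coefficient of $s^\alpha$ only involves indices $\nu\le\alpha$. In view of the bound on the degree of $P$, the module $E(a,y)$ is therefore generated by the fractions with all $\nu_i\le n$. Such a fraction equals $[\prod_iy_i^{\nu_i}a_i^{n-\nu_i}/a^{(n+1)\one}]$, and its numerator lies in $(I\pw n)^\ell$ because $n$ is admissible.
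\end{proof}

The inclusion $V\subset H$ can only be strict in small characteristic.

\begin{proposition}\label{full}
One has $V=H$ in each of the following cases.
\begin{itemize}
\item[(a)] $\chr k=0$ or $\chr k>r(I)$.
\item[(b)] $k$ is perfect, and $F=B\otimes_Rk$ has embedding dimension at most one at each of its minimal primes of dimension $\ell$.
\end{itemize}
\end{proposition}

\begin{proof}
In case (a) choose $J=(a)$ with $r_J(I)=r(I)$. Then $H$ is generated by the modules $[I^{|\nu|}/a^{\nu+\one}]$ with $|\nu|\le r(I)$. For such $\nu$ we have $I\pw{\nu_i}=I^{\nu_i}$, so Theorem~\ref{span} applies.

In case (b) we use \cite[2.3]{FPU}. It says that the subalgebra $C\subset F$ generated by the images of $\ell+1$ general elements $a_1,\dots,a_\ell,y$ of $I$ satisfies $\dim_CF/C<\ell$. Hence $[H^\ell_{C_+}(C)]_{-\ell}$ maps onto $[H^\ell_{F_+}(F)]_{-\ell}=H/\m H$. By \eqref{cancel}, $H/\m H$ is then spanned by the images of the fractions $[y^{|\nu|}/a^{\nu+\one}]$. These lie in $V$, and Nakayama's Lemma finishes the proof.
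\end{proof}

\section{The case of residually $S_2$ ideals}

A minimal reduction $J=(a)$ is contained in $\{c\in I\mid ct\cdot\eta(a)=0\}$. When equality holds we call $J$ \emph{limit closed in $I$}, in analogy with the limit closure of a parameter ideal. Explicitly, this means that for $c\in I$ and $n\ge0$,
\[
c\,(a_1\cdots a_\ell)^n\in(a_1^{n+1},\dots,a_\ell^{n+1})I^{n(\ell-1)}\quad\Longrightarrow\quad c\in J.
\]
The property does not depend on the generators of $J$. It clearly holds if they form a regular sequence.

\emph{In this section $R$ is Cohen--Macaulay, and $I$ satisfies $G_\ell$ and is weakly $(\ell-2)$-residually $S_2$.} Set
\[
\fz=\operatorname{Fitt}_\ell(I),\qquad\fc=\fz B_+ .
\]
A prime $\p$ contains $\fz$ exactly when $\mu(I_\p)>\ell$. So $\hgt\fz\ge\ell$ by $G_\ell$.

For $b_1,\dots,b_e\in I$ write $\fb_j=(b_1,\dots,b_j)$ and $M_j=B/(b_1t,\dots,b_jt)$. We call the sequence \emph{good} if, for every $j$, the element $b_jt$ avoids those associated primes of $M_{j-1}$ and of $M_{j-1}/IM_{j-1}$ that do not contain $\fc$. In this case $0:_{M_{j-1}}b_jt$ is $\fc$-torsion. A prime not containing $\fc$ cannot contain $\fz^NIt$. Hence \emph{for every $N$, a good sequence can be extended by an element of $\fz^NI$}.

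We will repeatedly use the following standard sequence. Let $M$ be a graded module over a Noetherian graded ring, $\mathfrak d$ a homogeneous ideal, and $\beta$ an element of degree one for which $0:_M\beta$ is $\mathfrak d$-torsion. Then for $i\ge0$ the sequence
\begin{equation}\label{les}
H^i_{\mathfrak d}(M)_j\longrightarrow H^i_{\mathfrak d}(M/\beta M)_j\overset{\delta}\longrightarrow H^{i+1}_{\mathfrak d}(M)_{j-1}\overset{\beta}\longrightarrow H^{i+1}_{\mathfrak d}(M)_j
\end{equation}
is exact.

\begin{lemma}\label{good}
Let $b_1,\dots,b_e$ be a good sequence with $0\le e\le\ell-1$.
\begin{itemize}
\item[(a)] No associated prime of $I/\fb_e$ contains $\fz I$. In particular $H^0_\fc(M_e)_1=0$.
\item[(b)] If $b_1,\dots,b_{e+1}$ is good, then $b_{e+1}$ is a non-zerodivisor on $I/\fb_e$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\p$ be a prime of height at most $e$. It does not contain $\fz$.

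Suppose first that $I\subset\p$. The ring $(B/IB)_\p=\operatorname{gr}_{I_\p}(R_\p)$ has dimension at most $e$, so its Proj has dimension at most $e-1$. No point of this Proj contains $\fc$. Therefore each $b_jt$ avoids the generic points of the subscheme cut out by its predecessors, and the subscheme cut out by all $e$ elements is empty. Thus $(\fb_e)_\p$ is a reduction of $I_\p$, and $(\fb_e)_\p=I_\p$ by (R1).

Suppose next that $I\not\subset\p$. Then $B_\p=R_\p[t]$. Inverting $t$ turns $\fc$ into the unit ideal and $(M_{j-1})_\p$ into $(R/\fb_{j-1})_\p[t,t^{-1}]$. So each member $b_j$ of a good sequence is a non-zerodivisor on $(R/\fb_{j-1})_\p$. In particular $(\fb_e)_\p=R_\p$ if $\hgt\p<e$.

It follows that $\hgt(\fb_e:I)\ge e$ and $\hgt(I+(\fb_e:I))\ge e+1$. Also $\fb_e\ne I$, as $e<\ell$. If $e\ge g$, then $\fb_e:I$ is a geometric $e$-residual intersection and (R2) applies. If $e<g$, then $\fb_e$ is a complete intersection of height $e$. In both cases every associated prime $\p$ of $I/\fb_e$ has height at most $e$. Such a prime does not contain $\fz$, and by the first case above it does not contain $I$. By the second case it does not contain $b_{e+1}$ either, which proves (b). Finally, $[M_e]_1=I/\fb_e$, and an element of this module killed by $\fc^N$ is killed by $(\fz I)^N$. This proves (a).
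\end{proof}

Now let $J$ be a minimal reduction of $I$. The ideals $JtB$ and $B_+$ have the same radical. So we can successively choose minimal generators $a_1,\dots,a_\ell$ of $J$ that satisfy the definition of a good sequence with $B_+$ in place of $\fc$. We call such generators \emph{general}. They form a good sequence, and hence a $d$-sequence by Lemma~\ref{good}(b). The next lemma records known properties of $d$-sequences (see \cite{Hu,T}), with proofs for the reader's convenience.

\begin{lemma}\label{dseq}
Let $J$ be a minimal reduction of $I$ and $A=R[Jt]$.
\begin{itemize}
\item[(a)] $H^i_{A_+}(A)_j=0$ whenever $i+j\ge1$.
\item[(b)] If $g>0$, then $J^{n+1}:J^n=J$ for all $n\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
Take general generators of $J$ and let $\fa_e=(a_1,\dots,a_e)$. We first show that
\begin{equation}\label{VV}
\fa_e\cap J^n=\fa_eJ^{n-1}\qquad\text{for } n\ge1,\ 0\le e\le\ell,
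\end{equation}
by induction on $n$ and descending induction on $e$. The cases $n=1$ and $e=\ell$ are trivial. Otherwise, an element of $\fa_e\cap J^n$ lies in $\fa_{e+1}J^{n-1}$. Modulo $\fa_eJ^{n-1}$ it therefore has the form $a_{e+1}h$ with $h\in J^{n-1}$. Lemma~\ref{good}(b) gives $h\in\fa_e\cap J^{n-1}=\fa_eJ^{n-2}$, and \eqref{VV} follows.

For (a) we prove the same vanishing for $A^{(e)}=A/(a_1t,\dots,a_et)$, by descending induction on $e$. It holds for $A^{(\ell)}=R$. Let $e<\ell$. By \eqref{VV}, each component of $A^{(e)}$ of positive degree embeds in $I/\fa_e$, so $a_{e+1}t$ acts injectively in positive degrees. This settles the case $i=0$ and shows that \eqref{les} is available. For $i\ge1$, that sequence and the induction hypothesis show that $a_{e+1}t$ acts injectively on $H^i_{A_+}(A^{(e)})$ in degrees at least $1-i$. Since this module is $A_+$-torsion, it vanishes in those degrees.

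If $g>0$, then $I$ contains a non-zerodivisor, and so $a_1$ is a non-zerodivisor by Lemma~\ref{good}(b). Now \eqref{VV} gives $J^{n+1}:a_1=J^n$ for $n\ge1$, which implies (b).
\end{proof}

\begin{lemma}\label{vanishing}
If $b_1,\dots,b_e$ is a good sequence and $i+e\le\ell-1$, then $H^i_\fc(M_e)_{1-i}=0$.
\end{lemma}

\begin{proof}
Let $z\in\fz$, and let $J$ and $A$ be as in Lemma~\ref{dseq}. By (R1) we have $B_z=A_z$, and $\fc_z=(A_+)_z$. Thus $H^i_\fc(B)_j\otimes_RR_z=0$ for $i+j\ge1$. The first three terms of \eqref{les} carry this vanishing from $M_0=B$ to $M_1,\dots,M_e$. Consequently every element of $H^i_\fc(M_e)_{1-i}$ is killed by a power of $\fz$.

We now use induction on $i$, treating all good sequences at once. The case $i=0$ is Lemma~\ref{good}(a). Let $i\ge1$ and $h\in H^i_\fc(M_e)_{1-i}$. Choose $N$ with $\fz^Nh=0$, and extend the sequence to a good one by an element $b_{e+1}\in\fz^NI$. Then $b_{e+1}t\cdot h=0$. By \eqref{les}, $h$ is the image of an element of $H^{i-1}_\fc(M_{e+1})_{2-i}$. This module is zero by the induction hypothesis.
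\end{proof}

\begin{theorem}\label{closed}
Let $R$ be a local Cohen--Macaulay ring with infinite residue field, and let $I$ be an ideal of analytic spread $\ell\ge1$ that satisfies $G_\ell$ and is weakly $(\ell-2)$-residually $S_2$. Then every minimal reduction $J$ of $I$ is limit closed in $I$.
\end{theorem}

\begin{proof}
Form the modules $M_e$ with general generators $a_1,\dots,a_\ell$ of $J$. The sequences \eqref{les} exist both for $\mathfrak d=B_+$ and for $\mathfrak d=\fc$. In either case $M_\ell$ is $\mathfrak d$-torsion, and the connecting homomorphisms compose to a map
\[
\Delta_{\mathfrak d}\colon\ I/J=H^0_{\mathfrak d}(M_\ell)_1\longrightarrow H^1_{\mathfrak d}(M_{\ell-1})_0\longrightarrow\cdots\longrightarrow H^\ell_{\mathfrak d}(B)_{1-\ell}.
\]
For $\mathfrak d=\fc$, the kernel of the arrow starting at $H^i_\fc(M_{\ell-i})_{1-i}$ is the image of $H^i_\fc(M_{\ell-1-i})_{1-i}$. The latter module vanishes by Lemma~\ref{vanishing}. Hence $\Delta_\fc$ is injective. As $\fc\subset B_+$, there is a natural transformation $H^\bullet_{B_+}\to H^\bullet_\fc$ that commutes with connecting homomorphisms. So $\Delta_\fc$ factors through $\Delta_{B_+}$, which must then be injective as well.

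We compute $\Delta_{B_+}$ with \v Cech complexes. The connecting homomorphism $H^{\ell-e}_{B_+}(M_e)\to H^{\ell-e+1}_{B_+}(M_{e-1})$ sends $[f/a_{e+1}t,\dots,a_\ell t]$ to $\pm[f/a_et,\dots,a_\ell t]$. Therefore $\Delta_{B_+}(c+J)=\pm\,ct\cdot\eta(a)$, and the theorem follows.
\end{proof}

\section{The proof of the main theorem}

We first derive the formulas from limit closedness alone. Here $R$ need not be Cohen--Macaulay.

\begin{theorem}\label{general}
Let $R$ be a Noetherian local ring with infinite residue field, and let $I$ be an ideal of analytic spread $\ell\ge1$ whose minimal reductions are all limit closed in $I$. Let $J=(a_1,\dots,a_\ell)$ be one of them and $r=r_J(I)$.
\begin{itemize}
\item[(a)] If $n\ge\ell\,\mu(I^r)-1$ is admissible and $K=I\pw n$, then
\[
\core(I)=I\cap\big((a_1^{n+1},\dots,a_\ell^{n+1})K^{\ell-1}:K^\ell\big).
\]
\item[(b)] For every $n\ge0$,
\[
I\cap(J^{r+1}:I^r)\subset\core(I)\subset J^{n+1}:\sum_{y\in I}(J,y)^n.
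\]
\item[(c)] If $V=H$, then $\core(I)=I\cap(J^{n+1}:I^n)$ for every $n\ge r$.
\end{itemize}
\end{theorem}

\begin{proof}
The hypothesis and the definition of $V$ give
\begin{equation}\label{ann}
\core(I)=\{c\in I\mid ct\cdot V=0\}.
\end{equation}

We begin with (a). If $c$ belongs to the right hand side, then $ct$ kills $[K^\ell/a^{(n+1)\one}]$ by \eqref{vanish}. This module is $V$ by Theorem~\ref{span}, so $c\in\core(I)$.

Conversely, let $c\in\core(I)$ and $y_1,\dots,y_\ell\in I$. Put $Q=R[s]/(s_1^{n+1},\dots,s_\ell^{n+1})$ and $x_i=a_i-s_iy_i\in Q$. In the proof of Lemma~\ref{rational} we saw that
\[
\theta=[1/x_1t,\dots,x_\ell t]=\sum_\nu[y^\nu/a^{\nu+\one}]s^\nu\ \in\ H\otimes_RQ .
\]
Clearly $x_it\cdot\theta=0$. Also $ct\cdot\theta=0$, because the coefficients of $\theta$ lie in $V$.

We claim that every $\xi\in IQ$ with $\xi t\cdot\theta=0$ belongs to $(x_1,\dots,x_\ell)Q$. Write $\xi=\sum_{|\alpha|\ge j}\xi_\alpha s^\alpha$ with $\xi_\alpha\in I$. For $|\alpha|=j$, the coefficient of $s^\alpha$ in $\xi t\cdot\theta$ is $\xi_\alpha t\cdot\eta(a)$. Since $J$ is limit closed, $\xi_\alpha\in J$. As $a_i=x_i+s_iy_i$, the element $\xi$ is congruent modulo $(x_1,\dots,x_\ell)Q$ to some $\xi'\in(s)^{j+1}IQ$, and again $\xi't\cdot\theta=0$. The ideal $(s)$ is nilpotent, so the claim follows by iteration.

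Thus $c\in(x_1,\dots,x_\ell)Q$. Define an $R$-linear map $\varphi\colon Q\to R$ by
\[
\varphi(s^\alpha)=\prod_ia_i^{\alpha_i}y_i^{n-\alpha_i}\qquad(0\le\alpha_i\le n).
\]
If $\alpha_i<n$, then $\varphi(x_is^\alpha)=0$. If $\alpha_i=n$, then
\[
\varphi(x_is^\alpha)\in a_i^{n+1}\prod_{j\ne i}(a_j,y_j)^n\subset a_i^{n+1}K^{\ell-1},
\]
because $n$ is admissible. Therefore $c\,y_1^n\cdots y_\ell^n=\varphi(c)\in(a_1^{n+1},\dots,a_\ell^{n+1})K^{\ell-1}$. The products $y_1^n\cdots y_\ell^n$ generate $K^\ell$, so (a) is proved.

Next let $c\in I$ satisfy $cI^n\subset J^{n+1}$ for some $n\ge r$. For $|\nu|\ge n$ we get
\[
cI^{|\nu|}=cI^nJ^{|\nu|-n}\subset J^{|\nu|+1}\subset\sum_ia_i^{\nu_i+1}J^{|\nu|-\nu_i}.
\]
By \eqref{vanish}, $ct$ kills all of $H$, and so $c\in\core(I)$. This gives the first inclusion in (b) and one inclusion in (c).

For the remaining inclusions, let $c\in\core(I)$, and let $J\subset L\subset I$ be an ideal such that $[L^{|\nu|}/a^{\nu+\one}]\subset V$ for all $\nu$. We show by induction on $n$ that $cL^n\subset J^{n+1}$. The case $n=0$ is clear. Let $n\ge1$ and $f\in L^n$. By the induction hypothesis $cf\in J^nI$, say $cf=\sum_{|\alpha|=n}c_\alpha a^\alpha$ with $c_\alpha\in I$. For $|\nu|=n$, equations \eqref{ann} and \eqref{cancel} give
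\[
0=ct\cdot[f/a^{\nu+\one}]=\sum_\alpha c_\alpha t\cdot[a^\alpha/a^{\nu+\one}]=c_\nu t\cdot\eta(a).
\]
Hence $c_\nu\in J$ for all such $\nu$, and $cf\in J^{n+1}$.

If $V=H$ we may take $L=I$, which proves (c). By \eqref{cancel} and Theorem~\ref{span} we may always take $L=(J,y)$ with $y\in I$, which proves (b).
\end{proof}

\begin{theorem}\label{main}
Let $R$ be a local Cohen--Macaulay ring with infinite residue field $k$. Let $I$ be an ideal of analytic spread $\ell\ge1$ that satisfies $G_\ell$ and is weakly $(\ell-2)$-residually $S_2$. Let $J=(a_1,\dots,a_\ell)$ be a minimal reduction of $I$ and $r=r_J(I)$.
\begin{itemize}
\item[(a)] Assume that $\chr k=0$, or that $\chr k>r(I)$, or that condition {\rm(b)} of Proposition~\ref{full} holds. Then $\core(I)=I\cap(J^{n+1}:I^n)$ for every $n\ge r$. If in addition $\hgt I>0$, then
\[
\core(I)=J^{n+1}:I^n\qquad\text{for every } n\ge r.
\]
\item[(b)] Assume that $\chr k=p>0$. For every power $q\ge\ell\,\mu(I^r)$ of $p$,
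\[
\core(I)=I\cap\Big((a_1^q,\dots,a_\ell^q)\big(I\pw{q-1}\big)^{\ell-1}:\big(I\pw{q-1}\big)^\ell\Big).
\]
\end{itemize}
\end{theorem}

\begin{proof}
By Theorem~\ref{closed} we may apply Theorem~\ref{general}. Its part (a), with $n=q-1$, gives (b). Its part (c) and Proposition~\ref{full} give the first assertion of (a). If $\hgt I>0$, then $J^{n+1}:I^n\subset J^{n+1}:J^n=J\subset I$ by Lemma~\ref{dseq}(b).
\end{proof}

\begin{remark}
Under the Gorenstein and depth assumptions of \cite[4.5]{PU}, the ideal $J^{n+1}:I^n$ is already constant for $n\ge n_0=\max\{r-\ell+g,0\}$, by \cite[2.3]{PU}. If $\chr k$ is zero or exceeds $n_0$, then $\sum_y(J,y)^{n_0}=I^{n_0}$, and the two bounds in Theorem~\ref{general}(b) agree. This recovers \cite[4.5]{PU} with its smaller exponent and its smaller bound on the characteristic. That exponent is not valid for Cohen--Macaulay rings in general; see Example~\ref{nongor}.
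\end{remark}

The formula simplifies when $\operatorname{grade}I=\ell$, which includes all equimultiple ideals in Cohen--Macaulay rings.

\begin{corollary}\label{equi}
Let $R$ be a Noetherian local ring with infinite residue field and $I$ an ideal with $\operatorname{grade}I=\ell(I)=\ell\ge1$. Let $J=(a_1,\dots,a_\ell)$ be a minimal reduction and $r=r_J(I)$. For every admissible $n\ge\ell\,\mu(I^r)-1$,
\[
\core(I)=(a_1^{n+1},\dots,a_\ell^{n+1}):(I\pw n)^\ell .
\]
In particular, if $R$ has characteristic $p>0$ and $q\ge\ell\,\mu(I^r)$ is a power of $p$, then
\[
\core(I)=J^{[q]}:\big(I\,I^{[p]}\cdots I^{[q/p]}\big)^{\ell(p-1)}.
\]
\end{corollary}

\begin{proof}
All minimal reductions are generated by regular sequences and hence are limit closed. Theorem~\ref{general}(a) shows that the core is contained in the colon ideal.

Conversely, let $c$ lie in the colon ideal. The homomorphism $B\to R$ with $t\mapsto1$ induces a map $H\to H^\ell_I(R)$. By Theorem~\ref{span}, $c$ annihilates the image of $V$. Thus $[c/x_1,\dots,x_\ell]=0$ in $H^\ell_I(R)$ for every minimal reduction $(x_1,\dots,x_\ell)$. Since the $x_i$ form a regular sequence, $c\in(x_1,\dots,x_\ell)$.
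\end{proof}

The next description resembles that of the Cartier cores studied in \cite{BC,Br}.

\begin{corollary}
Let $R$ be a regular local ring of characteristic $p>0$ with infinite residue field, let $I$ be an equimultiple ideal of height $g>0$, and let $J$ be a minimal reduction of $I$. Then $\core(I)$ is the largest ideal $C\subset J$ with
\[
I^{g(p-1)}C\subset C^{[p]}.
\]
It is the eventual value of the sequence $C_0=J$, $C_{e+1}=C_e^{[p]}:I^{g(p-1)}$.
\end{corollary}

\begin{proof}
We have $I\pw{pq-1}=I^{p-1}(I\pw{q-1})^{[p]}$ for every power $q$ of $p$. Since the Frobenius map is flat, induction gives $C_e=J^{[p^e]}:(I\pw{p^e-1})^g$. By Corollary~\ref{equi}, $C_e=\core(I)$ for large $e$. Hence the core satisfies the displayed containment. Any $C\subset J$ that satisfies it lies in every $C_e$, again by induction.
\end{proof}

Fouli conjectured \cite[4.4]{F} that, under the hypotheses of \cite[4.5]{PU} but in any characteristic, the core is the intersection of the ideals
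\[
L_n(J)=J^{n+1}:\sum_{y\in I}(J,y)^n,\qquad n\gg0,
\]
taken over $\ell$ general minimal reductions $J$. In fact no number of general reductions depending only on $\ell$ is enough.

\begin{example}\label{fouli}
Let $k$ be an infinite field of characteristic $2$, let $\tau\ge1$ and $e\ge2\tau+2$, and set
\[
R=k[[X_1,\dots,X_e]]/(X_3^2,\dots,X_e^2),\qquad I=\m.
\]
Then $R$ is a complete intersection and $\ell=g=2$. We claim that $\core(\m)\subsetneq\bigcap_{j=1}^\tau L_n(J_j)$ for general minimal reductions $J_1,\dots,J_\tau$ and all $n\ge1$. The case $\tau=2$, $e=6$ contradicts the conjecture.

Indeed, every minimal reduction $J$ satisfies $J^{[2]}=\m^{[2]}=(x_1^2,x_2^2)$. Thus $\m\pw{q-1}=\m\,(x_1^2,x_2^2)^{q/2-1}$ for $q\ge2$ a power of $2$. Modulo $(x_1^q,x_2^q)$, the square of this ideal is $\m^2(x_1x_2)^{q-2}$. Corollary~\ref{equi} gives
\[
\core(\m)=\m^{[2]}:\m^2=\m^{[2]}+\m^{e-1}.
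\]
On the other hand $y^2\in J^2$ for all $y\in\m$. So $(J,y)^n\subset J^{n-1}\m$, and hence $J^2\subset L_n(J)$.

For general $J_j=(z_{2j-1},z_{2j})$, the elements $z_1,\dots,z_{2\tau}$ extend to a minimal generating set $z_1,\dots,z_e$ of $\m$. The product $z_1\cdots z_{2\tau}$ lies in every $J_j^2$. It does not lie in $\m^{[2]}+\m^{e-1}$, because $R/\m^{[2]}\cong k[Z_1,\dots,Z_e]/(Z_1^2,\dots,Z_e^2)$ via $Z_i\mapsto z_i$ and $2\tau\le e-2$.
\end{example}

We turn to the sharpness of Theorem~\ref{main}. That $G_\ell$ cannot be omitted is shown by \cite[4.10]{PU}, where $\ell=g+1$, so that the residual condition is empty. The next example follows a computation of Fouli and Morey \cite[4.8]{FM}. It shows that $\ell-2$ cannot be lowered to $\ell-3$, even in a regular ring.

\begin{example}
Let $\chr k=0$, let $R=k[x_1,\dots,x_6]_{(x_1,\dots,x_6)}$, and let
\[
I=(f_1,\dots,f_6)=(x_1x_2,\ x_2x_3,\ x_3x_4,\ x_1x_4,\ x_4x_5,\ x_5x_6).
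\]
The special fiber ring is defined by the quadric $T_1T_3-T_2T_4$. So $\ell=5$, and $r_J(I)=1$ for every minimal reduction $J$. The ideal $I$ satisfies $G_5$, because no subgraph of the underlying graph has more edges than vertices. Since $g=3$, it is trivially weakly $(\ell-3)$-residually $S_2$. We show that $\core(I)\ne J^2:I$ for a general minimal reduction $J$.

For $\beta\in k^6$ with $\beta_1\beta_3\ne\beta_2\beta_4$, the elements $\sum c_if_i$ with $c\in k^6$ and $\sum c_i\beta_i=0$ generate a minimal reduction $J_\beta$. The linear syzygies of $I$ show that $J_\beta:I$ contains
\begin{gather*}
\beta_1x_3-\beta_2x_1,\qquad \beta_3x_1-\beta_4x_3,\qquad \beta_2x_4-\beta_3x_2,\\
\beta_4x_2-\beta_1x_4,\qquad \beta_3x_5-\beta_5x_3,\qquad \beta_5x_6-\beta_6x_4 .
\end{gather*}
For general $\beta$ these elements generate $\m$. Then $\m I\cdot I=\m I\cdot J_\beta\subset J_\beta^2$, so $\m I\subset J_\beta^2:I$. However, $\beta=(1,0,1,0,0,0)$ gives the minimal reduction $(f_1-f_3,f_2,f_4,f_5,f_6)$. It does not contain $x_6f_1$, as one sees by setting $x_5=0$. Hence $\m I\not\subset\core(I)$.
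\end{example}

A variation of \cite[4.9]{PU} shows that Theorem~\ref{main}(a) can fail when $\chr k=r(I)$.

\begin{example}
Let $k$ be an infinite field of characteristic $p>0$, let $R=k[[X,Y,Z]]/(Y^p,Z^2)$, and let $I=\m$ and $J=(x)$. Then $r(I)=r_J(I)=p$. If $(a)$ is any minimal reduction, then $a^p$ is a unit multiple of $x^p$. Hence $x^p\in\core(I)$. But $x^p\notin J^{n+1}:I^n$ for $n\ge p$, since $x^p\cdot x^{n-p}y^{p-1}z\notin(x^{n+1})$.
\end{example}

Our last example shows that the exponent $r-\ell+g$ of \cite[4.5]{PU} depends on the Gorenstein assumption.

\begin{example}\label{nongor}
Let $k$ be an infinite field, $R=k[[X,Y,Z,W]]/(XY,XZ,YZ)$ and $I=(x,y,w)$. Both $R$ and $R/I$ are Cohen--Macaulay, $g=1$, $\ell=2$, and $I$ satisfies $G_2$. The ideals $J_\lambda=(x+\lambda y,w)$, for $0\ne\lambda\in k$, are distinct minimal reductions with reduction number $r=1$. Here $r-\ell+g=0$, and the formula with $n=0$ would give $\core(I)=J_\lambda$, which is false. Theorem~\ref{main}(a) gives $\core(I)=J_\lambda^2:I$.
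\end{example}

\end{document}
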